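\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sinc{\operatorname{sinc}}
\def\wt{\widetilde}

\begin{document}

\centerline{\large\bf The critical Derrida--Retaux system}
\smallskip
\centerline{\large\bf and the range of a random walk}

\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} For a critical Derrida--Retaux system $(Y_n)$, the order of magnitude of the product $\prod_{i<n}[\E(m^{Y_i})]^{m-1}$ is known in the ``finite variance'' case and, by a theorem of Chen and Shi, in the stable case. We give its exact asymptotics for every critical initial distribution. Up to an explicit constant and a relative error $O(\frac{\log n}{n})$, the product is the mean time needed by the range of an explicit symmetric random walk to exceed $n$. The error bound is optimal: for every stable or ``finite variance'' system, we compute the coefficient of $\frac{\log n}{n}$ and show that it is not zero.\par}

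\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $m\ge2$ be an integer, and let $Y_0$ be a random variable with values in $\{0,1,2,\ldots\}$ such that $\P(Y_0\ge2)>0$. The Derrida--Retaux system started from $Y_0$ is defined by
$$
Y_{n+1}=(Y_{n,1}+\cdots+Y_{n,m}-1)^+,\qquad n\ge0,
$$
the $Y_{n,i}$ being independent and distributed as $Y_n$. This recursion appears in Collet et al.~\cite{CEGM}, and Derrida and Retaux~\cite{DR} proposed it as a model of depinning under strong disorder. By \cite{CEGM} (see also \cite{CDHLS}), the free energy $\lim_n m^{-n}\E(Y_n)$ is zero if and only if $(m-1)\E(Y_0m^{Y_0})\le\E(m^{Y_0})<\infty$. In the whole paper the system is critical:
\begin{equation}\label{crit}
(m-1)\,\E(Y_0\,m^{Y_0})=\E(m^{Y_0})<\infty .
\end{equation}
We study the product
$$
\Pi_n:=\prod_{i=0}^{n-1}[\E(m^{Y_i})]^{m-1}.
$$
Estimates for products of this kind are a basic tool in the work on the free energy \cite{CDDHLS} and on $\P(Y_n>0)$ \cite{CHS,ACHS}.

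The system is said to be of ``finite variance'' if $\E(Y_0^3m^{Y_0})<\infty$. In this case $\Pi_n\asymp n^2$ (\cite{CEGM,CDHLS}). It is said to be stable if
\begin{equation}\label{stable}
\P(Y_0=k)\sim c_0\,m^{-k}k^{-\alpha},\qquad k\to\infty,
\end{equation}
with $2<\alpha<4$ and $c_0>0$. The main theorem of Chen and Shi~\cite{CS}, which completes a statement of \cite{CEGM}, says that $\Pi_n\asymp n^{\alpha-2}$ under \eqref{stable}. For other critical laws, the literature seems to contain only upper bounds (\cite[Proposition 1]{CDHLS}, \cite[Lemma 5.1]{CS}). The recent estimate $\P(Y_n>0)\asymp n^{-2}$ of A\"\i d\'ekon et al.~\cite{ACHS}, valid if $\E(s^{Y_0})<\infty$ for some $s>m$, also holds only up to constants. Exact constants and logarithmic corrections have been obtained for solvable variants of the model (\cite{HMP,Gen}).

We prove an asymptotic formula for $\Pi_n$ under \eqref{crit} alone. Condition \eqref{crit} means that
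$$
\P(Y^*=y):=\frac{((m-1)y-1)\,m^y\,\P(Y_0=y)}{\P(Y_0=0)},\qquad y\ge1,
$$
is a probability distribution. Let $(S_k,\,k\ge0)$ be the random walk from $0$ whose i.i.d.\ steps are obtained by first sampling $Y^*$, and then a uniform point of $\{-Y^*,\ldots,Y^*\}$. Put
$$
T_n:=\min\Big\{k\ge0:\ \max_{j\le k}S_j-\min_{j\le k}S_j>n\Big\}.
$$

\begin{theorem}\label{t:main}
Assume \eqref{crit}. Then, as $n\to\infty$,
\begin{equation}\label{main}
\Pi_n=\frac{\E(T_n)}{\P(Y_0=0)}\Big(1+O\Big(\frac{\log n}{n}\Big)\Big).
\end{equation}
Moreover,
\begin{equation}\label{order}
\Pi_n\asymp\frac{n^2}{\E[Y_0\,(Y_0\wedge n)^2\,m^{Y_0}]},\qquad n\ge1 .
\end{equation}
\end{theorem}

Estimate \eqref{order} contains the theorem of \cite{CS}. It also gives $\Pi_n\asymp n^2/\log n$ if $\alpha=4$, and $\Pi_n\asymp(\log n)^a$ if $\P(Y_0=k)\asymp m^{-k}k^{-2}(\log k)^{-1-a}$ with $a>0$. Oscillating and lacunary tails are allowed in both \eqref{main} and \eqref{order}. The variance of $S_1$ is $\mathcal D/(3\P(Y_0=0))$, where
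$$
\mathcal D:=\E[Y_0(Y_0+1)((m-1)Y_0-1)m^{Y_0}] .
$$
So ``finite variance'' is indeed a second moment condition after a change of measure, as suspected in \cite{CS}.

The error in \eqref{main} cannot be improved. Put $\beta:=\alpha-2$ for a stable system, and $\beta:=2$ for a system of ``finite variance''. With $\nu:=\frac{1+\beta}2$ and $K_\nu$ the modified Bessel function, define
\begin{gather*}
\mathsf F(s):=\frac{K_{\nu-1}(s/2)}{K_\nu(s/2)},\qquad
\mathcal I(\beta):=\int_0^\infty(\Im\mathsf F(ix))^2\Big(\frac1{\Re\mathsf F(ix)}-1\Big)\d x,\\
\lambda(\beta):=\frac{\beta^2}6+\frac\beta{3\pi}\Big(\mathcal I(\beta)+\frac{(1-\beta)\tan(\pi\beta/2)}{2+\beta}\Big),
\end{gather*}
where $(1-\beta)\tan(\pi\beta/2):=2/\pi$ for $\beta=1$.

\begin{theorem}\label{t:second}
Assume \eqref{crit}. If the system is stable or of ``finite variance'', then
$$
\Pi_n=\frac{\E(T_n)}{\P(Y_0=0)}\Big(1-\Big(\frac{m+1}{m-1}\,\lambda(\beta)+o(1)\Big)\frac{\log n}n\Big).
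$$
We have $\lambda(\beta)>\beta^2/6$ for all $\beta\in(0,2]$, and $\lambda(2)=1$.
\end{theorem}

\begin{corollary}\label{c:explicit}
Under the assumptions of Theorem \ref{t:second},
\begin{equation}\label{first}
\Pi_n\sim\frac{\Gamma(1+\beta/2)^2}{c_*\,\Gamma(1+\beta)^2}\,n^\beta,
\end{equation}
where $c_*:=\frac{\pi(m-1)c_0}{2\Gamma(2+\beta)\sin(\pi\beta/2)}$ in the stable case and $c_*:=\mathcal D/6$ otherwise. If $\E(Y_0^4m^{Y_0})<\infty$, then
\begin{equation}\label{twoterm}
\Pi_n=\frac3{2\mathcal D}\Big(n^2-\Big(\frac{m+1}{m-1}+o(1)\Big)\,n\log n\Big).
\end{equation}
\end{corollary}

The proofs use orthogonal polynomials on the unit circle. The main term in \eqref{main} is the squared value at $1$ of the $n$-th orthonormal polynomial of a weight $w_0$ attached to the walk. The product $\Pi_n$ is the same quantity for a second weight $\wt w$. We show that suitable transforms of the generating function of $Y_n$ nearly follow the Schur algorithm of $\wt w$. This forces $\log(\wt w/w_0)$ to be Lipschitz and to vanish at the origin, and a perturbation theorem concludes.

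Several ingredients come from earlier work. The weights $((m-1)y-1)m^y\P(Y_n=y)$, their use with the Cauchy--Schwarz inequality, and the quantity $\mathcal D$ are in \cite{CDHLS}, which builds on \cite{CEGM}. The upper bound in \eqref{order} is implicit in \cite{CDHLS,CS}. The Riccati equation of Section~\ref{s:second} and its Bessel solution were found for the continuous model in \cite{CDDS}. That model is governed, up to normalization, by Simon's equation for the $A$-function \cite{SimA}, which suggested a spectral approach. The link between Toeplitz matrices and random walks in an interval is classical \cite{SS}, and so is summation by parts for recursion coefficients of bounded variation (see \cite{Luk} and its references).

Section~\ref{s:adm} introduces admissible weights and contains the perturbation theorem. Section~\ref{s:circle} proves \eqref{order} and the estimates that make our two weights admissible. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and Theorem~\ref{t:second} and Corollary~\ref{c:explicit} in Section~\ref{s:second}.

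\medskip
\noindent{\bf Notation.} Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $m$ and the law of $Y_0$ (in Section~\ref{s:adm}, on the weights). A point of the unit circle $\T$ is written $z=\ee^{i\theta}=\ee^{-p}$ with $p:=-i\theta$, and $\int_\T f:=\frac1{2\pi}\int_{-\pi}^\pi f\d\theta$. By the symmetry $\theta\mapsto-\theta$, we state estimates only for $\theta\in(0,\pi]$. For a function on $\T$, $f'$ is the derivative in $\theta$, and
$$
\|f\|:=|f(\theta)|+\theta\,|f'(\theta)| .
$$
This quantity depends on $\theta$ and is submultiplicative. We write $f=O_*(A)$ if $\|f\|\lesssim A$. Finally, $\kappa:=\frac{m+1}{m-1}$ and $\sinc x:=\frac{\sin x}x$.

\section{Admissible weights}\label{s:adm}

We first list the facts that we take from \cite[Chapters 1--3]{Sim}. Let $\sigma$ be a finite symmetric measure on $\T$ with infinite support. Let $\varphi_n(z)=k_nz^n+\cdots$, $k_n>0$, be its orthonormal polynomials, and $\varphi_n^*(z):=z^n\varphi_n(1/z)$. There are $a_n\in(-1,1)$ such that
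\begin{equation}\label{szego}
\sqrt{1-a_n^2}\;\varphi_{n+1}=z\varphi_n+a_n\varphi_n^*,\qquad
\sqrt{1-a_n^2}\;\varphi_{n+1}^*=\varphi_n^*+a_nz\varphi_n .
\end{equation}
We call the $a_n$ the {\it parameters} of $\sigma$; the Verblunsky coefficients are the $-a_n$. Thus $\varphi_n(1)^2=k_0^2\prod_{j<n}\rho_j$, where $\rho_j:=\frac{1+a_j}{1-a_j}$. Each sequence in $(-1,1)$ is the parameter sequence of a unique symmetric probability measure, and $\sigma$ is the weak limit of $|\varphi_n|^{-2}\frac{\d\theta}{2\pi}$. The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
\mathcal K_n(z):=\sum_{j=0}^n\varphi_j(1)\varphi_j(z)=\varphi_n(1)\,\frac{\varphi_n^*-z\varphi_n}{1-z}.
\end{equation}
If $\sum a_n^2<\infty$, the density $w$ of the absolutely continuous part of $\sigma$ equals $|D|^2$ for an outer function $D$ with $D(0)>0$. Moreover $k_n\to1/D(0)$, and $D\varphi_n^*\to1$ in $L^2(\mathrm d\theta)$ (Szeg\H o's theorem).

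Let $\sigma_n$ be the probability measure with parameters $(a_{n+j})_{j\ge0}$, and let $C_n(z):=\int\frac{\zeta+z}{\zeta-z}\,\sigma_n(\mathrm d\zeta)$ for $|z|<1$. By Geronimus' theorem, $C_n(z)=1-2a_nz+O(z^2)$ and $C_{n+1}=\mathcal S_n(C_n)$, where
$$
\mathcal S_n(F):=\rho_n\frac{F-t}{1-tF},\qquad t:=\frac{1-z}{1+z}.
$$
This is the Schur algorithm. On $\T$ we have $t=-i\tan\frac\theta2$ (formulas at $z=-1$ are understood by continuity), so
\begin{equation}\label{ReS}
\Re\mathcal S_n(F)=\rho_n\frac{1-t^2}{|1-tF|^2}\Re F .
\end{equation}
With $\mathcal A_n(v):=1+\frac z{1-z}(v-2a_n)$, a direct computation gives
\begin{equation}\label{J}
\mathcal S_n\circ\mathcal A_n=\mathcal A_{n+1}\circ\mathcal J_n,\qquad
\mathcal J_n(v):=\frac{2v}{z(1-a_n)(2+2a_n-v)}-(\rho_n-1-2a_{n+1}).
\end{equation}

\begin{definition}
The measure $\sigma$ is admissible if, for some $C$ and all $n\ge0$,
$$
0\le a_n\le\frac C{n+1},\qquad a_{n+1}\le a_n+\frac C{(n+1)^2}.
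$$
\end{definition}

Such a measure has a density (Lemma~\ref{l:poly}), which we call an admissible weight. The definition implies that for $n<n'$,
\begin{equation}\label{BV}
\sum_{n\le j<n'}|a_{j+1}-a_j|\le a_n-a_{n'}+\sum_{n\le j<n'}\frac{2C}{(j+1)^2}\lesssim\frac1{n+1}.
\end{equation}
It also implies that
\begin{equation}\label{tauber}
\varphi_n(1)^2\sim c\,n^\beta\ \ (c>0)\quad\Longrightarrow\quad 2na_n\to\beta .
\end{equation}
Indeed, $\sum_{n\le j<(1+\eta)n}2a_j\to\beta\log(1+\eta)$ for each $\eta>0$, while $a_j$ cannot increase by more than $O(\eta/n)$ on this range; now let $\eta\to0$.

\begin{theorem}\label{t:pert}
Let $w$ and $\wt w$ be admissible weights of class $C^1$ on $(0,\pi]$, with orthonormal polynomials $\varphi_n$ and $\wt\varphi_n$. Let $g:=\log(\wt w/w)$. Assume that $\theta|w'|\lesssim w$, $|g'|\lesssim1$ and $g(0+)=0$.

{\rm(i)} We have $\wt\varphi_n(1)^2/\varphi_n(1)^2=1+O(\frac{\log n}n)$.

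{\rm(ii)} Assume also that $\varphi_n(1)^2\sim c\,n^\beta$ with $c>0$, and that $\theta w'/w\to\beta$ and $g'\to\gamma$ as $\theta\downarrow0$. Then
$$
\frac{\wt\varphi_n(1)^2}{\varphi_n(1)^2}=1-\Big(\frac{2\beta\gamma}\pi+o(1)\Big)\frac{\log n}n .
$$
\end{theorem}

Two lemmas are needed for the proof.

\begin{lemma}\label{l:poly}
An admissible measure is absolutely continuous, with a density $w=|D|^2$ which is positive and continuous on $\T\setminus\{1\}$. Put $r_n:=D\varphi_n^*-1$, $B_n:=\varphi_n/\varphi_n^*$ and $U:=D/|D|$. Then
\begin{equation}\label{poly}
|\varphi_n(z)|\asymp\varphi_{n\wedge\lfloor1/\theta\rfloor}(1),\qquad
|r_n|\lesssim1\wedge\frac1{n\theta},\qquad |B_n'|\lesssim n .
\end{equation}
For $n\theta\ge1$, with $s_n:=\sum_{j\ge n}a_ja_{j+1}$,
\begin{equation}\label{fine}
r_n=-\frac z{1-z}\Big[s_n+U^2\Big(a_nz^n+\sum_{j\ge n}(a_{j+1}-a_j)z^{j+1}\Big)\Big]+O\Big(\frac1n+\frac1{n^2\theta^2}\Big).
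\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $\Psi_n:=\varphi_n/k_n$ and $Z_n:=\Psi_n^*+\frac z{1-z}a_n\Psi_n$. By \eqref{szego},
\begin{equation}\label{Z}
Z_{n+1}-Z_n=\frac z{1-z}\big[(a_{n+1}-a_n)z\Psi_n+a_na_{n+1}\Psi_n^*\big].
\end{equation}
Let $R$ be a large constant. Since $|\Psi_n|=|\Psi_n^*|$, \eqref{BV} shows that for $n\theta\ge R$, both $|Z_n/\Psi_n^*-1|$ and $\sum_{j\ge n}|Z_{j+1}/Z_j-1|$ are $O(\frac1{n\theta})$. Also $k_nD(0)=1+O(\frac1n)$. Hence $\varphi_n^*$ converges locally uniformly on $\T\setminus\{1\}$ to a non-vanishing limit, with relative error $O(\frac1{n\theta})$. The limit is $1/D$, and $\sigma$ is absolutely continuous on $\T\setminus\{1\}$. There is no atom at $1$, since Bessel's inequality gives $\sigma(\{1\})\sum_n\varphi_n(1)^2\le1$.

The coefficients of $\varphi_n$ are non-negative, so $\varphi_n(1)\cos1\le|\varphi_n(z)|\le\varphi_n(1)$ if $n\theta\le1$. As $n$ goes from $\lfloor1/\theta\rfloor$ to $\lceil R/\theta\rceil$, $|\varphi_n(z)|$ changes by a bounded factor, because $\log|\varphi_{n+1}/\varphi_n|=O(a_n)$. This proves the first estimate in \eqref{poly}. It implies $|D\varphi_n|\lesssim1$, which completes the proof of the second one.

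Differentiating $B_{n+1}=\frac{zB_n+a_n}{1+a_nzB_n}$ gives $|B_{n+1}'||\varphi_{n+1}|^2\le(1+|B_n'|)|\varphi_n|^2$. So $|B_n'|\le\sum_{j<n}|\varphi_j/\varphi_n|^2\lesssim n$. For \eqref{fine}, sum \eqref{Z} from $n$ to $\infty$, and insert $\Psi_j^*=\frac{D(0)}D(1+O(\frac1{n\theta}))$ and $\Psi_j=z^j\overline{\Psi_j^*}$.\qed

\begin{lemma}\label{l:phase}
Let $\ell$ be real, even and $C^1$ on $(0,\pi]$, with $\theta\ell'$ bounded. Its harmonic conjugate $\ell^\sharp$ is locally absolutely continuous on $\T\setminus\{1\}$, and $\int_\delta^{2\delta}|(\ell^\sharp)'|\d\theta$ is bounded for $\delta\in(0,\frac\pi2]$. If $\theta\ell'\to0$ as $\theta\downarrow0$, this integral tends to $0$ with $\delta$.
\end{lemma}

\noindent{\it Proof.} Write $\ell=\ell_1+\ell_2$ with $\ell_2(\theta):=\ell(|\theta|\vee\frac\delta2)$. Conjugation is a contraction of $L^2$ and commutes with differentiation, so $\ell_2$ contributes at most $(2\delta\int_{\delta/2}^\pi|\ell'|^2)^{1/2}$. The function $\ell_1$ is supported in $[-\frac\delta2,\frac\delta2]$. Hence, on $[\delta,2\delta]$, $|(\ell_1^\sharp)'|\lesssim\delta^{-2}\int|\ell_1|\lesssim\delta^{-2}\int_0^{\delta/2}\theta|\ell'|\d\theta$. Both claims follow.\qed

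\medskip
\noindent{\it Proof of Theorem \ref{t:pert}.} Objects attached to $\wt w$ carry a tilde. We have $\int_\T\overline{\wt\varphi_n}\,\mathcal K_nw=\wt\varphi_n(1)$ and $\int_\T\overline{\wt\varphi_n}\,\mathcal K_n\wt w=\varphi_n(1)k_n/\wt k_n$. Subtract, use \eqref{CD}, and change $\theta$ into $-\theta$ in the term coming from $z\varphi_n$. With $\Xi:=(w-\wt w)/\sqrt{w\wt w}=-2\sinh\frac g2$, we get
\begin{equation}\label{identity}
\frac{\wt\varphi_n(1)}{\varphi_n(1)}-\frac{k_n}{\wt k_n}
=\int_\T\frac\Xi{1-z}\,(1+r_n)\Big[z^{-n}\overline{U\wt U}\,(1+\wt r_n)+\overline U\wt U\,(1+\overline{\wt r_n})\Big].
\end{equation}
Note that $\Xi/(1-z)$ is bounded, with derivative $O(1/\theta)$.

Let $W:=\wt D/D$. The function $\log W$ is analytic in the disc and real on the real axis, and its real part $g/2$ is Lipschitz on $\T$. So it is H\"older continuous on the closed disc, and $W(1)=1$. Therefore $(W^{\pm1}-1)/(1-z)$ belong to the Hardy space $H^1$, and
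$$
\int_\T\frac{\Xi\,\overline U\wt U}{1-z}=\int_\T\frac{\overline{(1/W-1)}-(W-1)}{1-z}=1-W(0).
$$
Since $k_n/\wt k_n=W(0)+O(\frac1n)$, \eqref{identity} becomes
$$
\frac{\wt\varphi_n(1)}{\varphi_n(1)}=1+I_n^{(1)}+I_n^{(2)}+O\Big(\frac1n\Big),\qquad I_n^{(1)}:=\int_\T z^{-n}\,\frac{\Xi\,\overline{U\wt U}}{1-z},
$$
where $I_n^{(2)}$ collects the terms containing $r_n$ or $\wt r_n$. In both integrals, the arc $|\theta|\le\frac1n$ contributes $O(\frac1n)$.

We have $U=\exp(\frac i2(\log w)^\sharp)$. By Lemma~\ref{l:phase}, the total variations of $U$, $\wt U$ and $\Xi/(1-z)$ on $[\delta,2\delta]$ are bounded. Integration by parts on $|\theta|>\frac1n$ gives $I_n^{(1)}=O(\frac{\log n}n)$. By \eqref{poly}, $I_n^{(2)}=O(\frac{\log n}n)$ as well. This proves (i).

Under the assumptions of (ii), the three variations tend to $0$ with $\delta$. For $U$, apply Lemma~\ref{l:phase} to $\log w-\beta\log|1-z|$, noting that the conjugate of $\log|1-z|$ is affine on $(0,2\pi)$; the same argument applies to $\wt U$. For the third one, use $(\Xi/\theta)'=o(1/\theta)$. Hence $I_n^{(1)}=o(\frac{\log n}n)$.

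Now insert \eqref{fine} in $I_n^{(2)}$. The error terms, and the terms containing both $r_n$ and $\wt r_n$, contribute $O(\frac1n)$. Since $-z/(1-z)^2=|1-z|^{-2}$, what remains is a linear combination of integrals
$$
\int_\T{\bf1}_{\{|\theta|>1/n\}}\,z^l\,\Theta\,\frac\Xi{|1-z|^2},
$$
where $\Theta$ ranges over finitely many monomials in $U^{\pm1}$ and $\wt U^{\pm1}$. Four of these terms have $l\in\{0,-1\}$. Their coefficients are $a_n$, $\wt a_n$, $s_n$ and $-\wt s_n$. For them, $\Theta=(W/|W|)^{\pm1}\to1$ as $\theta\to0$, so each integral is $-(\frac\gamma\pi+o(1))\log n$. By (i) and \eqref{tauber}, $a_n+\wt a_n+s_n-\wt s_n=(\beta+o(1))/n$.

For the other terms, integration by parts on $|\theta|\ge\frac1{|l|\wedge n}$ bounds the integral by $O(1+\log^+\frac n{|l|})$. Those with $|l|\ge n$ contribute $O(\frac1n)$, by \eqref{BV}. The remaining ones have $l=j+1-n$ and coefficient $a_{j+1}-a_j$ or $\wt a_{j+1}-\wt a_j$, with $j\ge n$. Fix $\eta>0$. By \eqref{BV} and \eqref{tauber}, the indices $j\le(1+\eta)n$ contribute $O(\eta\frac{\log n}n)$ for large $n$, and the other indices contribute $O_\eta(\frac1n)$. So $I_n^{(2)}=-(\frac{\beta\gamma}\pi+o(1))\frac{\log n}n$, and (ii) follows by squaring.\qed

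\section{The system and the walk on the unit circle}\label{s:circle}

The following lemma will be applied both to the Derrida--Retaux system and to the Schur algorithm of the walk.

\begin{lemma}\label{l:decay}
Let $(\delta_n)$ be bounded and non-negative, and $\pi_n:=\exp\sum_{i<n}\delta_i$. Let $\mu_n$ be sub-probability measures on $\{1,2,\ldots\}$ with $\mu_0\ne0$, and $h_n(\theta):=\sum_y\mu_n(y)(1\wedge y\theta)^2$. Assume that, uniformly in $n$:

{\rm(a)} $\delta_{n+1}\le\delta_n+C\delta_n^2$;

{\rm(b)} $\mu_n([L,\infty))\ge1-CL\delta_n$ for all $L\ge1$;

{\rm(c)} on an interval $(0,\theta_0]$, there are functions $A_n\asymp h_n$ with $A_{n+1}=\ee^{\delta_n}(1+O(\theta))A_n$.

\noindent Then $\delta_n\lesssim\frac1{n+1}$, $h_n(\theta)\gtrsim(1\wedge(n+1)\theta)^2$ and $\pi_n\asymp1/h_0(\frac1n)$. For each $R$, with constants depending on $R$,
\begin{equation}\label{transport}
h_{n+k}(\theta)\asymp h_n(\theta)\,\pi_{n+k}/\pi_n\qquad\hbox{if }\theta\le1,\ k\theta\le R .
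\end{equation}
\end{lemma}

\noindent{\it Proof.} Since $h_n(c\theta)\asymp h_n(\theta)$ for fixed $c>0$, (c) gives \eqref{transport}. In particular no $\mu_n$ vanishes, and $\pi_k\lesssim1/h_0(\frac1k)\lesssim k^2$, so $\liminf\delta_n=0$.

We may assume $C\ge1$. Suppose that $\delta_n\le\eta\le\frac1{2C}$, and let $k:=\lceil\Lambda/\eta\rceil$ with $\Lambda\ge1$. By (b) with $L=\frac1{2C\eta}$, we have $h_n(\frac1k)\gtrsim\Lambda^{-2}$. By \eqref{transport} with $\theta=\frac1k$,
$$
\sum_{n\le i<n+k}\delta_i\le2\log\Lambda+O(1).
$$
Fix $\Lambda$ so large that the right-hand side is at most $\Lambda/2$. Then $\delta_i\le\eta/2$ for some $i\in[n,n+k)$, and (a) gives $\delta_i\le\ee^{C\Lambda/2}\eta$ for all $i\in[n,n+k]$. By iteration, all large integers are covered by intervals indexed by $j\ge0$, such that $i\lesssim2^j$ and $\delta_i\lesssim2^{-j}$ on the $j$-th one. Thus $\delta_n\lesssim\frac1{n+1}$.

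Now (b) gives $h_n(\frac1{n+1})\asymp1$. This yields the lower bound on $h_n$ and, with \eqref{transport}, the estimate for $\pi_n$.\qed

\subsection{The critical system}

Let $G_n(s):=\E(s^{Y_n})$, so that
\begin{equation}\label{G}
sG_{n+1}(s)=G_n(s)^m+(s-1)G_n(0)^m,\qquad|s|\le m .
\end{equation}
Recall from \cite[Sections 2 and 4]{CDHLS} that each $Y_n$ satisfies \eqref{crit}, and that $G_n(m)^{m-1}\le m$. Put
\begin{gather*}
\rho_n:=G_n(m)^{m-1},\qquad\varepsilon_n:=(m-1)(G_n(m)-1),\qquad q_n:=\tfrac{(m-1)^2}m(1-G_n(0)^m),\\
\psi(x):=\tfrac{m-1}m\big[(1+\tfrac x{m-1})^m-1\big]=x+\tfrac12x^2+\tfrac{3-\kappa}{12}x^3+\cdots.
\end{gather*}
Then $\rho_n=\psi'(\varepsilon_n)$, $\varepsilon_{n+1}=\psi(\varepsilon_n)-q_n$ and $0\le q_n\lesssim\varepsilon_n$. The measure
$$
\mu_n(y):=((m-1)y-1)\,m^y\,\P(Y_n=y),\qquad y\ge1,
$$
has mass $\P(Y_n=0)$. Define $h_n$ from $\mu_n$ as in Lemma~\ref{l:decay}, and let
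$$
\omega_y(\theta):=\frac2{2y+1}\sum_{j=1}^y(1-\cos j\theta)=1-\frac{\sinc((y+\frac12)\theta)}{\sinc(\theta/2)},\qquad w_n:=\sum_{y\ge1}\mu_n(y)\,\omega_y .
$$
Using the first expression for $y\theta\le\pi$ and the second one for $y\theta>\pi$, we see that $\omega_y\asymp\|\omega_y\|\asymp(1\wedge y\theta)^2$. So $w_n\asymp\|w_n\|\asymp h_n$.

Let
$$
X(p):=\tfrac{m-1}m\big[m-1-(m-\ee^p)\ee^{p/(m-1)}\big]=\tfrac12p^2+\tfrac\kappa6p^3+\cdots.
$$
For $0<\theta\le\theta_0$, where $\theta_0$ is a small constant, define
\begin{equation}\label{H}
H_n:=\frac{(m-1)\,p}{2X(p)}\big[G_n(mz)\,\ee^{p/(m-1)}-G_n(m)\big].
\end{equation}
By \eqref{G}, the function $\Phi_n:=\frac{2X}pH_n$ satisfies $\Phi_{n+1}=\psi(\varepsilon_n+\Phi_n)-\psi(\varepsilon_n)-G_n(0)^mX$. Hence
\begin{equation}\label{Hrec}
H_{n+1}=\rho_nH_n-\frac p2\,G_n(0)^m+\sum_{k=2}^m\frac{\psi^{(k)}(\varepsilon_n)}{k!}\Big(\frac{2X}p\Big)^{k-1}H_n^k .
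\end{equation}

\begin{lemma}\label{l:H}
We have $\|H_n\|^2\lesssim h_n$ and $\|\Re H_n-w_n\|\lesssim\theta h_n$. Moreover,
\begin{equation}\label{ReH}
\Re H_{n+1}=\big[\rho_n+\psi''(\varepsilon_n)\,\theta\Im H_n+O_*(\theta^2)\big]\Re H_n .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $\tau(x):=\frac{1-\ee^{-x}}x$ and $\hat y:=y-\frac1{m-1}$. Then
$$
\Phi_n=(m-1)\sum_{y\ge0}m^y\,\P(Y_n=y)(\ee^{-p\hat y}-1).
$$
Replacing $\P(Y_n=0)$ by $\sum_y\mu_n(y)$, we get
\begin{equation}\label{chi}
H_n=\sum_{y\ge1}\mu_n(y)\,\chi_y,\qquad\chi_y:=\frac{p^2}{2X}\Big[\tau\Big(-\frac p{m-1}\Big)-\tau(p\hat y)\Big].
\end{equation}
As $\|\chi_y\|\lesssim1\wedge y\theta$, the first estimate follows from the Cauchy--Schwarz inequality.

Let $\Delta_y:=\Re\chi_y-\omega_y$. Up to a smooth even function not depending on $y$, it equals
\begin{equation}\label{Delta}
\int_{\hat y}^{y+\frac12}\theta\sinc'(v\theta)\d v+\Re\Big[\Big(1-\frac{p^2}{2X}\Big)\tau(p\hat y)\Big]+\Big(\frac1{\sinc(\theta/2)}-1\Big)\sinc((y+\tfrac12)\theta).
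\end{equation}
The interval of integration has length $\kappa/2$. The integrand and the two other terms are made of products of a fixed smooth function and of $\theta f(v\theta)$. Here $0\le v\le2y$, $f$ is bounded, and $xf(x)$ has bounded derivatives of all orders $j\ge1$. Since $\frac{\mathrm d^j}{\mathrm d\theta^j}[\theta f(v\theta)]=v^{j-1}(xf)^{(j)}(v\theta)$, we get $|\Delta_y'|\lesssim1$ and $|\Delta_y'''|\lesssim y^2$.

For fixed $y$, we have $\chi_y=\frac y2p-\frac{y(y+1)}6p^2+O(p^3)$ and $\omega_y=\frac{y(y+1)}6\theta^2+O(\theta^4)$. So the even function $\Delta_y$ vanishes to order four at $0$. Therefore
\begin{equation}\label{Deltabound}
|\Delta_y'|\lesssim(1\wedge y\theta)^2,
\end{equation}
and the second estimate follows. In particular, $\Re H_n\asymp\|\Re H_n\|\asymp h_n$ if $\theta_0$ is small.

Finally, the sum in \eqref{Hrec} is $\frac p2\psi''(\varepsilon_n)H_n^2+O_*(\theta^2h_n)$. Since $p$ is purely imaginary, taking real parts gives \eqref{ReH}.\qed

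\medskip
We apply Lemma~\ref{l:decay} with $\delta_n:=\log\rho_n$, which satisfies $\delta_n\asymp\varepsilon_n$ and $\delta_n=\varepsilon_n+O(\varepsilon_n^2)$. Condition (a) follows from $\varepsilon_{n+1}\le\psi(\varepsilon_n)$. Condition (b) holds because $\E(m^{Y_n}{\bf1}_{\{Y_n\ge1\}})\lesssim\varepsilon_n$, which bounds both $\P(Y_n\ge1)$ and $\frac1L\mu_n([1,L))$ by $O(\varepsilon_n)$. Condition (c) holds with $A_n:=\Re H_n$. We obtain $\Pi_n\asymp1/h_0(\frac1n)$, which is \eqref{order} because $\P(Y_0\ge2)>0$. We also obtain
\begin{equation}\label{apriori}
\varepsilon_n\lesssim\frac1{n+1},\qquad\sum_{j\ge n}(q_j+\varepsilon_j^2)\lesssim\frac1{n+1},\qquad h_n(\theta)\gtrsim(1\wedge(n+1)\theta)^2,
\end{equation}
the second bound because $q_j\le\varepsilon_j-\varepsilon_{j+1}+O(\varepsilon_j^2)$.

\subsection{The random walk}

\begin{proposition}\label{p:walk}
The weight $w_0$ is admissible, and its orthonormal polynomials satisfy $\varphi_n(1)^2=\E(T_n)/\P(Y_0=0)$.
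\end{proposition}

\noindent{\it Proof.} We have $w_0=\P(Y_0=0)(1-\E\,\ee^{i\theta S_1})$. So the Gram matrix of $1,z,\ldots,z^n$ is $\P(Y_0=0)(\mathrm{Id}-\mathsf P_n)$, where $\mathsf P_n$ is the transition matrix of the walk restricted to $\{0,\ldots,n\}$. The number $\mathcal K_n(1)$ is the sum of the entries of the inverse Gram matrix. With $\mathcal R_k:=\max_{j\le k}S_j-\min_{j\le k}S_j$, this gives
$$
\P(Y_0=0)\,\mathcal K_n(1)=\sum_{k\ge0}\sum_{x=0}^n\P(0\le x+S_j\le n,\ \forall j\le k)=\sum_{k\ge0}\E[(n+1-\mathcal R_k)^+].
$$
Taking differences in $n$, we get $\P(Y_0=0)\varphi_n(1)^2=\sum_{k\ge0}\P(\mathcal R_k\le n)=\E(T_n)$.

In the rest of this proof, $a_n$, $\rho_n$ and $C_n$ are those of $w_0$. We claim that $C_n=\mathcal A_n(v_n)$, where
$$
v_n=\sum_{y\ge1}f_n(y)z^y,\qquad f_n\ge0,\qquad\sum_yf_n(y)=2a_n,\qquad\sum_yyf_n(y)=1 .
$$
For such a $v_n$, we have $\mathcal A_n(v_n)=\sum_yf_n(y)\sum_{j=1}^y(1-z^j)$. So the claim holds for $n=0$, with $f_0(y)$ proportional to $\mu_0(y)/(2y+1)$.

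If the claim holds for $n$, let $v_{n+1}:=\mathcal J_n(v_n)$. By \eqref{J}, its coefficients of positive degree are non-negative. At $z=1$, its value is $2a_{n+1}$ and its derivative in $z$ is $1$. Its constant term vanishes, because $C_{n+1}=1-2a_{n+1}z+O(z^2)$. This proves the claim, and also shows that $\rho_n-1-2a_{n+1}\ge0$. Thus $0\le a_n\le\frac12$ and $a_{n+1}\le a_n/(1-a_n)$.

Apply Lemma~\ref{l:decay} to $\delta_n:=\log\rho_n$ and the probability measures $yf_n(y)$. We have just checked (a), and (b) follows from $\sum f_n=2a_n$. Since $|C_n|\le2$ and $\Re C_n=\sum_y(y+\frac12)f_n(y)\omega_y$ on $\T$, (c) follows from \eqref{ReS}. So $a_n\lesssim\frac1{n+1}$, and $w_0$ is admissible.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

From now on $\rho_n=G_n(m)^{m-1}$ and $a_n:=\frac{\rho_n-1}{\rho_n+1}$. By \eqref{apriori} and $\varepsilon_{n+1}\le\psi(\varepsilon_n)$, the probability measure with parameters $(a_n)$ is admissible. Call $\wt w$ its weight and $\wt\varphi_n$ its orthonormal polynomials, so that
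$$
\wt\varphi_n(1)^2=\Pi_n .
$$
The symbols $\mathcal S_n$, $\mathcal A_n$, $\mathcal J_n$ and $B_n$ refer to $\wt w$. Estimate \eqref{order} is already proved. By Theorem~\ref{t:pert}(i) and Proposition~\ref{p:walk}, \eqref{main} follows from the next result.

\begin{proposition}\label{p:compare}
The function $g:=\log(\wt w/w_0)$ is $C^1$ on $(0,\pi]$, and $\|g\|\lesssim\theta$.
\end{proposition}

The proof rests on an invariant of the Schur algorithm. Let $P_n:=\wt\varphi_n^*+\wt\varphi_n$ and $Q_n:=\wt\varphi_n^*-\wt\varphi_n$. For $\Re F>0$, put
$$
\Omega_n(F):=\frac{4\Re F}{|P_n+Q_nF|^2},\qquad M_n(F):=\frac{Q_n}{P_n+Q_nF}=\frac{1-B_n}{1+B_n+(1-B_n)F}.
$$
By \eqref{szego}, $P_{n+1}=\frac{1+z}2\rho_n^{1/2}(P_n+tQ_n)$ and $Q_{n+1}=\frac{1+z}2\rho_n^{-1/2}(Q_n+tP_n)$. Hence
$$
P_{n+1}+Q_{n+1}\mathcal S_n(F)=\frac{1+z}2\,\rho_n^{1/2}\,\frac{1-t^2}{1-tF}\,(P_n+Q_nF).
$$
Together with \eqref{ReS} and $|1+z|^2(1-t^2)=4$, this gives
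\begin{gather}
\Omega_{n+1}(\mathcal S_n(F))=\Omega_n(F),\label{inv}\\
M_{n+1}(\mathcal S_n(F))=\frac{1-tF}{\rho_n(1-t^2)}\big[t+(1-tF)M_n(F)\big].\label{Mrec}
\end{gather}
If $F$ and $F-E$ have positive real parts, then
\begin{equation}\label{defect}
\log\frac{\Omega_n(F)}{\Omega_n(F-E)}=-\log\Big(1-\frac{\Re E}{\Re F}\Big)+2\log|1-M_n(F)E| .
\end{equation}
If $F$ is a function of $\theta$ with $\|F\|\lesssim1$ and $\Re F\gtrsim(1\wedge n\theta)^2$, then
\begin{equation}\label{Mbound}
|M_n(F)|\lesssim1,\qquad\|M_n(F)\|\lesssim n\theta .
\end{equation}
Indeed, $\|1-B_n\|\lesssim n\theta$ by \eqref{poly}. The modulus of $1+B_n+(1-B_n)F$ is at least $2-|1-B_n|(1+|F|)$, and also at least $|1-B_n|\Re F$. So it is bounded below, and \eqref{Mbound} follows.

We now use two approximate orbits of the Schur algorithm, one up to times of order $1/\theta$ and the other afterwards.

\subsection{Small times}

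For $\theta\le\theta_0$, let $F_n:=H_n+bp$ with $b:=\frac{\kappa+3}{12}$. Then $\Re F_n=\Re H_n$, and $\|F_n\|^2\lesssim h_n$ by \eqref{apriori}. Put
$$
E_n:=F_{n+1}-\mathcal S_n(F_n),\qquad L_n:=\log\frac{\Omega_{n+1}(F_{n+1})}{\Omega_n(F_n)} .
$$

\begin{lemma}\label{l:small}
Fix $R\ge1$. For $\theta$ small enough, $N\theta\le R$ and $N_1\le N$, with a constant depending on $R$,
$$
\sum_{n<N_1}\|L_n\|\lesssim\theta\,(\Pi_{N_1}/\Pi_N)^{1/2}+N_1\theta^2 .
$$
\end{lemma}

\noindent{\it Proof.} By \eqref{Hrec}, $F_{n+1}$ is of the form
\begin{equation}\label{euler}
\rho_nF_n+\tfrac p2(F_n^2-1)+O_*(\theta\varepsilon_n+\theta^2),
\end{equation}
and so is $\mathcal S_n(F_n)$. Hence $\|E_n\|\lesssim\frac\theta{n+1}$ for $n<N$, and $\|M_{n+1}(F_{n+1})E_n\|\lesssim\theta^2$ by \eqref{Mbound}. By \eqref{ReS},
$$
\Re\mathcal S_n(F_n)=\rho_n[1+\theta\Im F_n+O_*(\theta^2)]\Re F_n .
$$
Since $\rho_n-\psi''(\varepsilon_n)=O(\varepsilon_n)$, comparison with \eqref{ReH} gives
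$$
\|\Re E_n/\Re F_{n+1}\|\lesssim\theta\varepsilon_n\|F_n\|+\theta^2 .
$$
By \eqref{transport}, $h_n\lesssim\Pi_n/\Pi_N$. So \eqref{inv} and \eqref{defect} yield $\|L_n\|\lesssim\theta\varepsilon_n(\Pi_n/\Pi_N)^{1/2}+\theta^2$. To sum over $n$, use $\varepsilon_n\Pi_n^{1/2}\lesssim\Pi_{n+1}^{1/2}-\Pi_n^{1/2}$.\qed

\subsection{Large times}

For $\theta\in(0,\pi]$, let $r:=\frac{mz-1}{(m-1)z}$ and
$$
u_n:=\frac{(m-1)(G_n(mz)-1)}r=(m-1)^2\sum_{k\ge1}m^{k-1}\P(Y_n\ge k)z^k .
$$
At $z=1$ this series has value $\varepsilon_n$ and, by criticality, derivative $1$ in $z$. Its coefficients are non-negative, so $|u_n|\le\varepsilon_n$ and $|u_n'|\le1$ on $\T$. Put
$$
v_n:=u_n+\frac{u_n^2}{2(m-1)},\qquad V_n:=\mathcal A_n(v_n).
$$
For $n\theta\ge1$, we have $|V_n-1|\lesssim\frac1{n\theta}$ and $\|V_n\|\lesssim1$.

\begin{lemma}\label{l:large}
There is $R_0\ge1$ such that, on $\{\theta:N\theta\ge R_0\}$, we have $|V_N-1|\le\frac12$, the function $\wt w$ is $C^1$, and $\|\log\wt w-\log\Omega_N(V_N)\|\lesssim1/N$.
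\end{lemma}

\noindent{\it Proof.} Let $\eta_n:=q_n+\varepsilon_n^2$. Write $f\equiv f_1$ if $|f-f_1|\lesssim\varepsilon_n\eta_n$ and $|(f-f_1)'|\lesssim\eta_n$. Monomials of degree at least $3$ in $(u_n,\varepsilon_n)$ are $\equiv0$, and so are $q_nu_n$, $q_n\varepsilon_n$ and $q_n^2$. By \eqref{G},
$$
u_{n+1}=\frac{\psi(ru_n)}{zr}-q_n\equiv\frac{u_n}z+\frac{ru_n^2}{2z}-q_n .
$$
Since $r+\frac1{(m-1)z}=1+\frac1{m-1}$, it follows that
$$
v_{n+1}\equiv\frac{v_n}z+\frac{v_n^2}{2z}-q_n .
$$
On the other hand, $2a_n=\varepsilon_n+c\,\varepsilon_n^2+O(\varepsilon_n^3)$ for a constant $c$, and $\varepsilon_{n+1}\equiv\varepsilon_n+\frac12\varepsilon_n^2-q_n$. As $\rho_n-1=2a_n/(1-a_n)$, we get $\rho_n-1-2a_{n+1}\equiv q_n$. By \eqref{J}, $\mathcal J_n(v_n)\equiv v_{n+1}$ for large $n$.

So, for $n\theta\ge R_0$ with $R_0$ large, the difference
$$
E:=V_{n+1}-\mathcal S_n(V_n)=\frac z{1-z}(v_{n+1}-\mathcal J_n(v_n))
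$$
satisfies $|E|\lesssim\frac{\eta_n}{n\theta}$ and $\|E\|\lesssim\eta_n$. By \eqref{inv}, \eqref{defect} and \eqref{Mbound},
$$
\|\log\Omega_{n+1}(V_{n+1})-\log\Omega_n(V_n)\|\lesssim\|E\|+n\theta|E|\lesssim\eta_n .
$$
Since $V_n\to1$ and $\Omega_n(1)=|\wt\varphi_n|^{-2}\to\wt w$, we have $\Omega_n(V_n)\to\wt w$. Summing over $n\ge N$ and using \eqref{apriori}, we get the lemma.\qed

\medskip
\noindent{\it Proof of Proposition \ref{p:compare}.} We first compare the two orbits. Insert $(m-1)G_n(mz)=m-1+ru_n$ in \eqref{H}. The choice of $b$ ensures that
$$
\frac{(m-1)p}{2X}(\ee^{p/(m-1)}-1)+bp=1+O(p^2).
$$
Hence both $F_n$ and $V_n$ equal $1+(u_n-\varepsilon_n)/p$, up to a linear combination of $u_n$, $\varepsilon_n$, $p^2$, $u_n^2/p$ and $\varepsilon_n^2/p$ whose coefficients are smooth on $[0,\theta_0]$, uniformly in $n$. So
\begin{equation}\label{match}
|V_n-F_n|\lesssim\frac1n+\theta^2,\qquad\|V_n-F_n\|\lesssim\theta\qquad(n\theta\ge1,\ \theta\le\theta_0).
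\end{equation}
Since $\Omega_0(F)=\Re F$, we can write, with $g_0:=\log(\Re H_0/w_0)$,
\begin{equation}\label{decomp}
g=g_0+\sum_{n<N}L_n+\log\frac{\Omega_N(V_N)}{\Omega_N(F_N)}+\log\frac{\wt w}{\Omega_N(V_N)} .
\end{equation}
Near a given small $\theta$, use this with a fixed $N$ such that $R_0<N\theta<2R_0$. Each of the four terms is $O_*(\theta)$: the first by Lemma~\ref{l:H}, the second by Lemma~\ref{l:small}, the third by \eqref{defect}, \eqref{Mbound} and \eqref{match}, and the last by Lemma~\ref{l:large}. On any interval $[\theta_1,\pi]$ with $\theta_1>0$, the function $g$ is $C^1$ by Lemma~\ref{l:large}, so $\|g\|$ is bounded there. This proves the proposition, and Theorem~\ref{t:main}.\qed

\section{Proof of Theorem \ref{t:second} and Corollary \ref{c:explicit}}\label{s:second}

The system is now stable or of ``finite variance''. We check the assumptions of Theorem~\ref{t:pert}(ii) for $w_0$ and $\wt w$, and compute $\gamma=g'(0+)$.

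\subsection{The initial weight}

\begin{lemma}\label{l:static}
As $\theta\downarrow0$, we have $w_0\sim c_*\theta^\beta$, $\theta w_0'/w_0\to\beta$ and
$$
g_0'\to\gamma_0:=\frac{\kappa\,(1-\beta)\tan(\pi\beta/2)}{6(2+\beta)} .
$$
\end{lemma}

\noindent{\it Proof.} Both $\theta\omega_y'$ and $\Delta_y'$ are $O((1\wedge y\theta)^2)$, so we can use dominated convergence. In the ``finite variance'' case it gives $w_0'\sim2c_*\theta$ and $\sum_y\mu_0(y)\Delta_y'=o(\theta^2)$. The lemma follows, with $\gamma_0=0$.

In the stable case, $\mu_0(y)\sim(m-1)c_0\,y^{-1-\beta}$. As $\theta\to0$ and $y\theta\to x>0$, we have $\theta\omega_y'\to-x\sinc'x$. By \eqref{Delta}, we also have $\Delta_y'\to\kappa\,(x\,d(x))'$, where
$$
d(x):=\frac12\sinc'x+\frac{1-\cos x}{3x}=\int_0^1\Big(\frac13-\frac u2\Big)\sin(ux)\d u .
$$
The Mellin transforms of $1-\cos x$ and $\sin x$ give
\begin{align*}
\int_0^\infty\frac{1-\sinc x}{x^{1+\beta}}\d x&=\frac\pi{2\Gamma(2+\beta)\sin(\pi\beta/2)},\\
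\int_0^\infty\frac{d(x)}{x^{1+\beta}}\d x&=\frac{1-\beta}{6(2+\beta)}\,\frac\pi{2\Gamma(2+\beta)\cos(\pi\beta/2)} .
\end{align*}
The second formula is obtained for $\beta<1$, and extends analytically to $\beta<2$ because $d(x)=O(x^3)$. After integrating by parts, we get $w_0'\sim\beta c_*\theta^{\beta-1}$ and $(\Re H_0-w_0)'\sim(1+\beta)\gamma_0c_*\theta^\beta$. The lemma follows.\qed

\medskip
\noindent{\it Proof of \eqref{first}.} The weight $\hat w:=c_*|1-z|^\beta$ has parameters $\frac\beta{2n+2+\beta}$ and mass $c_*\Gamma(1+\beta)/\Gamma(1+\frac\beta2)^2$ (\cite[Section 8.2]{Ism}). It is admissible, and
\begin{equation}\label{jacobi}
\hat\varphi_n(1)^2=\frac{\Gamma(1+\beta/2)^2}{c_*\Gamma(1+\beta)^2}\,\frac{\Gamma(n+1+\beta)}{n!}.
\end{equation}
For the polynomials of $w_0$, Theorem~\ref{t:main} gives $\varphi_n(1)^2\asymp n^\beta$. By \eqref{CD} and \eqref{poly}, $|\mathcal K_n|\,w_0^{1/2}$ and $|\hat{\mathcal K}_n|\,\hat w^{1/2}$ are $O(n^{\beta/2}(n\wedge\frac1\theta))$. Since $w_0\asymp\hat w$, and $w_0/\hat w\to1$ as $\theta\to0$,
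$$
\mathcal K_n(1)-\hat{\mathcal K}_n(1)=\int_\T\mathcal K_n\overline{\hat{\mathcal K}_n}\,(\hat w-w_0)=o(n^{1+\beta}).
$$
As $\varphi_n(1)$ is monotone, this implies $\varphi_n(1)^2\sim\hat\varphi_n(1)^2$, and \eqref{first} follows from Theorem~\ref{t:main}.\qed

\subsection{The contribution of the dynamics}

By \eqref{first} and \eqref{tauber}, $\varepsilon_n\sim\beta/n$. Let $\mathsf M(s):=\frac s2I_\nu(\frac s2)K_\nu(\frac s2)$. We use the following facts from \cite[Sections 3.7, 7.23, 13.74, 15.7]{Wat}. The function $K_\nu$ has no zero in $\{\Re s\ge0\}$. In this half-plane, $\mathsf F=1+O(1/|s|)$ and $\mathsf M=\frac12+O(|\ee^{-s}|+1/|s|)$ at infinity, while $\mathsf F=O(|s|^{\beta/2})$ and $\mathsf M=O(|s|)$ at $0$. The recurrence and Wronskian relations give
\begin{equation}\label{ode}
\frac{\mathrm d\mathsf F}{\mathrm ds}=\frac\beta s\mathsf F+\frac{\mathsf F^2-1}2,\qquad
\frac{\mathrm d\mathsf M}{\mathrm ds}=\frac12-\Big(\frac\beta s+\mathsf F\Big)\mathsf M .
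\end{equation}
Finally, since $\nu>\frac12$, we have, with $H_\nu^{(1)}$ the Hankel function,
\begin{equation}\label{nich}
\Re\mathsf F(ix)=\frac4{\pi x\,|H^{(1)}_\nu(x/2)|^2}\in(0,1),\qquad x>0 .
\end{equation}

\begin{lemma}\label{l:limit}
If $\theta\to0$ and $n\theta\to x>0$, then $F_n\to\mathsf F(-ix)$ and $M_n(F_n)\to\mathsf M(-ix)$.
\end{lemma}

\noindent{\it Proof.} Both sequences are bounded. On compact ranges of $n\theta$ in $(0,\infty)$, \eqref{euler} and \eqref{Mrec} give, with $M_n$ standing for $M_n(F_n)$,
\begin{align*}
F_{n+1}-F_n&=\varepsilon_nF_n+\tfrac p2(F_n^2-1)+O(\theta^2),\\
M_{n+1}-M_n&=\tfrac p2-(\varepsilon_n+pF_n)M_n+O(\theta^2).
\end{align*}
By the Arzel\`a--Ascoli theorem, subsequential limits exist as functions of $x$. They are bounded solutions of \eqref{ode} along $s=-ix$. By \eqref{apriori} and \eqref{match}, the first component has positive real part and tends to $1$ at infinity. The flow of the first equation preserves the hyperbolic distance of the right half-plane, so $\mathsf F$ is the only such solution. The second equation has only one solution bounded near $0$, since the non-zero solutions of its homogeneous part are of order $x^{-\beta}$ there.\qed

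\begin{lemma}\label{l:dynamic}
As $\theta\downarrow0$, $(g-g_0)'\to\gamma_1:=\frac{\kappa\pi\beta}{12}+\frac\kappa6\,\mathcal I(\beta)$.
\end{lemma}

\noindent{\it Proof.} Fix $R\ge R_0$. For small $\delta$, let $\theta=\delta\xi$ with $\xi\in[1,2]$, and put $N_1:=\lceil\frac1{R\delta}\rceil$ and $N:=\lceil\frac R\delta\rceil$. Apply Lemma~\ref{l:large}, and apply Lemma~\ref{l:small} with $\lceil1/\delta\rceil$ in place of $N$. By \eqref{decomp} and \eqref{first},
\begin{equation}\label{window}
g-g_0=\sum_{N_1\le n<N}L_n+\log\frac{\Omega_N(V_N)}{\Omega_N(F_N)}+O_*(\delta R^{-\beta/2})
\end{equation}
for $\delta$ small enough, with a constant independent of $R$. By \eqref{defect}, \eqref{Mbound} and \eqref{match}, the modulus of the middle term is $O(\delta/R+\delta^2)$, again uniformly in $R$.

{\it Step 1: the limit of $(g-g_0)/\theta$.} For $N_1\le n<N$ we have $\varepsilon_n=O_R(\theta)$. Write $F:=F_n$ and $F_+:=\rho_nF+\frac p2(F^2-1)$. Expanding \eqref{Hrec} and $\mathcal S_n$ one order further than in \eqref{euler}, we get, up to $O_R(\theta^3)$,
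\begin{align*}
F_{n+1}&=F_++\varepsilon_np\big(\tfrac{3-\kappa}4F^2-b\big)+p^2\big(\tfrac{3-\kappa}{12}F^3+\tfrac\kappa6F^2-bF\big)+\tfrac p2(1-G_n(0)^m),\\
\mathcal S_n(F)&=F_++\tfrac12\varepsilon_np\,(F^2-1)+\tfrac14p^2(F^3-F).
\end{align*}
By Lemma~\ref{l:limit}, $E_n=p^2(\mathsf E(np)+o(1))+O(\theta q_n)$ uniformly in this range, where
$$
\mathsf E(s):=\frac\beta s\Big(\frac{3-\kappa}{12}+\frac{1-\kappa}4\,\mathsf F^2\Big)-\frac\kappa{12}\,\mathsf F(1-\mathsf F)^2 .
$$
The terms $O(\theta q_n)$ add up to $O_R(\theta^2)$, by \eqref{apriori}. By \eqref{defect}, the sum in \eqref{window} divided by $\theta$ is thus asymptotically a Riemann sum. Taking $\xi=1$, and letting $\delta\to0$ and then $R\to\infty$, we obtain
\begin{equation}\label{gamma1}
\lim_{\theta\downarrow0}\frac{g-g_0}\theta=\int_0^\infty\Big[2\Re(\mathsf M\mathsf E)-\frac{\Re\mathsf E}{\Re\mathsf F}\Big](-ix)\d x,
\end{equation}
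provided that this improper integral converges.

{\it Step 2: the integral.} On the imaginary axis,
$$
\frac{\Re\mathsf E}{\Re\mathsf F}=\frac{\beta(1-\kappa)}2\Re\frac{\mathsf F}s-\frac\kappa{12}\Re\big[(1-\mathsf F)^2\big]-\frac\kappa6(\Im\mathsf F)^2\Big(\frac1{\Re\mathsf F}-1\Big).
$$
The last term is integrable: it is $O(x^{-2})$ at infinity, and it is bounded because $|\mathsf F|^2\lesssim\Re\mathsf F$ by Lemmas~\ref{l:H} and \ref{l:limit}.

The three functions $f=\mathsf M\mathsf E$, $\mathsf F/s$ and $(1-\mathsf F)^2$ are analytic in the right half-plane, real on the real axis, and $O(|s|^{\beta/2-1})$ at $0$. At infinity, $sf(s)=c+O(|\ee^{-s}|+1/|s|)$, with $c=\frac\beta2(\frac12-\frac\kappa3)$, $c=1$ and $c=0$ respectively. Cauchy's theorem on large half-discs gives $\int_0^\infty\Re f(-ix)\d x=\frac\pi2c$. So the integral in \eqref{gamma1} converges, and it equals
$$
\frac{\pi\beta}2\Big(\frac12-\frac\kappa3\Big)-\frac{\pi\beta(1-\kappa)}4+\frac\kappa6\,\mathcal I(\beta)=\gamma_1 .
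$$

{\it Step 3: the derivative.} The functions $\xi\mapsto\delta^{-1}(g-g_0)(\delta\xi)$ converge uniformly on $[1,2]$ to $\gamma_1\xi$. It suffices to show that they are relatively compact in $C^1[1,2]$ along any sequence $\delta\to0$. Since $R$ is arbitrary in \eqref{window}, it is enough to check this for fixed $R$, for the first two terms of \eqref{window} divided by $\delta$.

Let $N_1\le n\le N$. The polynomial $\wt\varphi_n/\wt\varphi_n(1)$ has degree $O_R(1/\delta)$ and non-negative coefficients of sum $1$, and its modulus at $\theta=\delta\xi$ is bounded below by \eqref{poly}. So the functions $\xi\mapsto B_n$ are bounded in $C^2[1,2]$.

In \eqref{chi}, the functions $\xi\mapsto\chi_y$ are bounded in $C^1[1,2]$. For each $\Lambda\ge1$, those with $y\le\Lambda N$ are bounded in $C^2[1,2]$. By \eqref{transport} and \eqref{first},
$$
\mu_n([\Lambda N,\infty))\le h_n(\tfrac1{\Lambda N})\lesssim\Lambda^{-\beta}.
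$$
So the functions $\xi\mapsto F_n$ have bounded and equicontinuous derivatives.

By \eqref{Hrec} and \eqref{defect}, $\delta^{-2}L_n$ is a function of $(\xi,F_n,B_{n+1})$ whose derivatives up to order $2$ are bounded uniformly in $n$ and $\delta$. The same holds for $\delta^{-1}\log(\Omega_N(V_N)/\Omega_N(F_N))$ as a function of $(\xi,F_N,B_N)$. This follows from the proof of \eqref{match}, because $u_N/\delta$ is an affine function of $F_N$. So all these functions of $\xi$ are bounded, with bounded and equicontinuous derivatives. As the sum in \eqref{window} has $O_R(1/\delta)$ terms, compactness follows.\qed

\medskip
\noindent{\it Proof of Theorem \ref{t:second}.} By Lemmas~\ref{l:static} and \ref{l:dynamic} and the proof of \eqref{first}, Theorem~\ref{t:pert}(ii) applies to $w_0$ and $\wt w$ with $\gamma=\gamma_0+\gamma_1$. This gives the expansion, since $\frac{2\beta}\pi(\gamma_0+\gamma_1)=\kappa\lambda(\beta)$.

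By \eqref{nich}, $\mathcal I(\beta)>0$. Also $(1-\beta)\tan\frac{\pi\beta}2\ge0$ on $(0,2]$, so $\lambda(\beta)>\beta^2/6$. For $\beta=2$, we have $\mathsf F(s)=\frac s{2+s}$ and $\mathcal I(2)=\int_0^\infty\frac{16\d x}{(4+x^2)^2}=\frac\pi2$, whence $\lambda(2)=1$.\qed

\medskip
\noindent{\it Proof of \eqref{twoterm}.} The function $\omega_y/|1-z|^2$ is an even trigonometric polynomial of degree less than $y$, bounded by $y^2$. By Bernstein's inequality, its derivative is bounded by $y^3$. If $\E(Y_0^4m^{Y_0})<\infty$, then $\sum_yy^3\mu_0(y)<\infty$. So $\log(w_0/\hat w)$ is even and $C^1$ on the whole circle, and it vanishes at $\theta=0$. By Theorem~\ref{t:pert}(ii) with $\gamma=0$ and by \eqref{jacobi},
$$
\frac{\E(T_n)}{\P(Y_0=0)}=\frac{3n^2}{2\mathcal D}+o(n\log n).
$$
Theorem~\ref{t:second} now gives \eqref{twoterm}.\qed

\end{document}
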